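\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Escape rate scaling and the wandering rate\\ in infinite measure preserving systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study escape from an infinite measure preserving system through the set of points that need at least $N$ steps to reach a reference set $Y$. Knight and Munday conjectured that the wandering rate of $Y$ governs the scaling of the escape rate. We prove this for every Darling--Kac set, with the exact constant and with a converse: the wandering rate is regularly varying if and only if $N$ times the escape rate converges in $[0,\infty]$, and the limit determines the index. No Markov, smoothness or mixing assumption is made. The statement fails for the larger class of uniform sets. Under a spectral condition on the first return map we determine the escape rate up to a relative error of the order of the flux into the hole, without regular variation. This gives an expansion to all logarithmic orders for the Farey map, and exact asymptotics for non-Markov interval maps with several indifferent fixed points.\\
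\\PACS numbers: 05.45.Ac, 05.60.Cd
\end{abstract}

\section{Introduction}

Let $T:X\to X$ be a dynamical system, and remove each orbit when it first enters a hole $H\subset X$. Write $S_n=\{x: T^jx\notin H \text{ for } 0\le j\le n\}$. For an initial distribution $m$, the survival probability is $Pr(n)=m(S_n)$, and the lower and upper \emph{escape rates} are
\begin{equation}
\gamma^-(H)=\liminf_{n\to\infty}-\frac{\ln Pr(n)}{n},\qquad
\gamma^+(H)=\limsup_{n\to\infty}-\frac{\ln Pr(n)}{n}.
\end{equation}
We write $\gamma(H)$ when they agree. Both are non-decreasing in $H$.

Open systems of this kind go back to \cite{PY}, and are surveyed in \cite{DY}. For uniformly expanding maps the escape rate through a small hole is asymptotically proportional to the measure of the hole \cite{KL,BY}. An indifferent fixed point changes this. If it lies outside the hole, survival probabilities decay polynomially \cite{DF,DT}; see \cite{Duv,WS} for recent conditional limit laws. If the hole is an interval of length $\eps$ at the fixed point and the invariant measure is finite, the escape rate has order $\eps$ \cite{FMS}.

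Knight and Munday \cite{KM} took up the infinite measure case for piecewise linear $\alpha$-Farey maps, whose excursions are independent. For a family with wandering rate of order $n^{1-\theta}$, $0<\theta<1$, they found $\gamma\sim c(\theta)\eps^{1/\theta}$. They conjectured that the escape rate is governed in general by the asymptotic inverse of the normalising sequence in Aaronson's Darling--Kac theorem. The Farey map with approximated holes was then studied numerically in \cite{BC}. The closest work is that of Bonanno and Tikekar \cite{BT}, who treat nonlinear interval maps with two full branches and one indifferent fixed point of power type. We compare with their formula in Section \ref{Sec:Gap}.

There is also related work on long excursions. The limit law of the waiting time for an excursion longer than $N$ is due to Lamperti \cite{Lam} for renewal processes and to Zweim\"uller \cite{Z08} for a class of infinite measure preserving maps. See \cite{CER,HS} for random walks and Bessel processes, and \cite{Sera} for large deviations of occupation and waiting times. Such a limit law describes $Pr(n)$ for $n$ comparable to $N$. It does not determine the escape rate, in which $n\to\infty$ is taken first.

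Our main result, Theorem \ref{Thm:Main}, proves the conjecture for all systems with a Darling--Kac set. It also shows that the scaling of the escape rate forces regular variation of the wandering rate. The class of reference sets is left informal in \cite{KM}, and Proposition \ref{Prop:Uniform} shows that the other standard choice, uniform sets, is too large.

In Section \ref{Sec:Prelim} we fix the setting. In Section \ref{Sec:Renewal} we derive a renewal equation for the open system, and from it a way of bounding escape rates. Section \ref{Sec:Asymp} contains the main theorem, an error estimate under a spectral condition, and applications to interval maps. Section \ref{Sec:Conclusion} gives some closing remarks.

\section{Preliminaries}
\label{Sec:Prelim}

Let $T$ be a conservative ergodic transformation preserving a $\sigma$-finite measure $\mu$, with transfer operator $\widehat T$. Fix a set $Y$ of finite positive measure, normalised by $\mu(Y)=1$. All relations are understood modulo null sets. Let $\eta(x)=\min\{k\ge0:T^kx\in Y\}$ be the entrance time, and $\varphi=1+\eta\circ T$ the return time on $Y$. The first return map $F=T^\varphi$ preserves $\mu|_Y$ and is ergodic. Its transfer operator $L$ is positive and satisfies $L1=1$. We write $L[g]$ for the operator $f\mapsto L(gf)$.

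Put $t(x)=\mu(Y\cap\{\varphi>x\})$. Then $\mu(\eta=k)=t(k)$, and the \emph{wandering rate} is
\begin{equation}
w_N=\mu\Big(\bigcup_{k=0}^{N-1}T^{-k}Y\Big)=\sum_{k=0}^{N-1}t(k).
\end{equation}
The set $Y$ is a \emph{Darling--Kac set} \cite{Aar} if there are constants $v_n$, the return sequence, such that
\begin{equation}
\frac1{v_n}\sum_{k=0}^{n-1}\widehat T^k\one_Y\longrightarrow1\quad\text{in }L^\infty(Y).
\label{Eq:DK}
\end{equation}

Our basic holes are $H_N=\{\eta\ge N\}$, and we put $\gamma_N^\pm=\gamma^\pm(H_N)$. More generally, a hole is \emph{admissible} if $H_N\subset H\subset X\setminus Y$ for some $N$. We measure its size by the \emph{flux}
\begin{equation}
q=\mu(K),\qquad K=\{y\in Y:T^jy\in H\text{ for some }0<j<\varphi(y)\}.
\end{equation}
For $H_N$ we have $K=\{\varphi>N\}$ and $q=t(N)$. For an $\alpha$-Farey map, with $Y$ the first partition interval, the $H_N$ are the holes of \cite{KM} and $q$ is exactly their length.

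The initial distribution $m$ is any probability whose $\mu$-density is bounded, and is bounded away from zero on $Y$. This includes Lebesgue measure for all the interval maps below.

For $0<\theta<1$ let
\begin{equation}
\Phi_\theta(c)=\theta\int_0^1\frac{e^{cy}-1}{y^{1+\theta}}\,dy
=\theta\sum_{j=1}^\infty\frac{c^j}{j!\,(j-\theta)},
\label{Eq:Phi}
\end{equation}
and let $c(\theta)$ be the positive solution of $\Phi_\theta(c)=1$. This is the constant found in \cite{KM}. Put $c(0)=\infty$ and $c(1)=0$. The series shows that $c$ is a decreasing homeomorphism from $[0,1]$ onto $[0,\infty]$. For regular variation, Karamata's Tauberian theorem and the monotone density theorem we refer to \cite[Chapter 1]{BGT}.

\section{Deriving the renewal equation of the open system}
\label{Sec:Renewal}

Let $H\supset H_N$ be admissible, so that $\varphi\le N$ on $Y\setminus K$. Define
\begin{equation}
R_k=L[\one_{\{\varphi=k\}\setminus K}],\qquad
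R(s)=\sum_{k=1}^Ne^{sk}R_k=L[e^{s\varphi}\one_{Y\setminus K}].
\end{equation}
Let $g_n=\one_Y\widehat T^n\one_{Y\cap S_n}$ for $n\ge0$, and $g_n=0$ for $n<0$. On $Y$ we have $g_0=1$ and $0\le g_n\le1$. Splitting an orbit at its last visit to $Y$ before time $n$, as in operator renewal theory \cite{Sar,MT}, gives
\begin{equation}
g_n=\sum_{k=1}^NR_kg_{n-k},\qquad n\ge1.
\label{Eq:Renewal}
\end{equation}

\begin{lemma}\label{Lem:Compare}
Let $s\ge0$, and let $u:Y\to(0,\infty)$ be measurable and bounded away from $0$ and $\infty$. If $R(s)u\le u$, then $\gamma^-(H)\ge s$. If $R(s)u\ge u$, then $\gamma^+(H)\le s$.
\end{lemma}

\begin{proof}
The sums $P_n=g_n+\dots+g_{n+N-1}$ satisfy Eq.(\ref{Eq:Renewal}) for $n\ge1$, and $1\le P_n\le N$ for $-N<n\le0$. The $R_k$ are positive. Induction therefore gives $P_n\le Ce^{-sn}u$ in the first case and $P_n\ge C^{-1}e^{-sn}u$ in the second, with $C$ independent of $n$.

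We have $\int g_j\,d\mu=\mu(Y\cap S_j\cap T^{-j}Y)$, and a point outside $H$ reaches $Y$ in fewer than $N$ steps. Hence
\[
\mu(Y\cap S_{n+N-1})\le\int_Y P_n\,d\mu\le N\mu(Y\cap S_n)
\]
and $S_{n+2N-2}\subset\bigcup_{i<N}T^{-i}(Y\cap S_{n+N-1})$. By invariance of $\mu$ and the assumptions on $m$, there is $C'$ with
\[
Pr(n+2N-2)/C'\le\int_YP_n\,d\mu\le C'Pr(n).
\]
Both claims follow.
\end{proof}

\section{Asymptotic behaviour and scaling}
\label{Sec:Asymp}

\begin{theorem}\label{Thm:Main}
Suppose that $\mu(X)=\infty$ and that $Y$ is a Darling--Kac set. For $\theta\in[0,1]$ the following are equivalent.
\begin{enumerate}
\item[(i)] The sequence $w_N$ is regularly varying with index $1-\theta$.
\item[(ii)] Both $N\gamma_N^-$ and $N\gamma_N^+$ tend to $c(\theta)$.
\item[(iii)] One of $N\gamma_N^-$ and $N\gamma_N^+$ tends to $c(\theta)$.
\end{enumerate}
If these hold with $0<\theta<1$, and $v^{\leftarrow}$ is an asymptotic inverse of the return sequence, then in terms of the flux $q=t(N)$,
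\begin{equation}
\gamma_N^\pm\sim\frac{c(\theta)\,\big(\Gamma(1+\theta)\Gamma(1-\theta)\big)^{1/\theta}}{v^{\leftarrow}(1/q)}.
\label{Eq:Conjecture}
\end{equation}
The right-hand side is regularly varying in $q$ with index $1/\theta$.
\end{theorem}

Eq.(\ref{Eq:Conjecture}) is the relation conjectured in \cite{KM}, with its constant. There is no spectral gap to perturb in this generality. We instead build test functions for Lemma \ref{Lem:Compare} from the resolvent of the closed system.

\subsection{Darling--Kac sets}

In this subsection, limits and $o(1)$ terms for functions on $Y$ are in $L^\infty(Y)$, as $\lambda\downarrow0$. For $\lambda>0$ put
\begin{align*}
U_\lambda&=(I-L[e^{-\lambda\varphi}])^{-1}=\sum_{n\ge0}e^{-\lambda n}\one_Y\widehat T^n\quad\text{on }L^\infty(Y),\\
\psi(\lambda)&=\int_Y(1-e^{-\lambda\varphi})\,d\mu=(1-e^{-\lambda})\sum_{k\ge0}e^{-\lambda k}t(k).
\end{align*}
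Conservativity gives $v_n\to\infty$. Summation by parts and Eq.(\ref{Eq:DK}) then give $U_\lambda1=\tilde v(\lambda)(1+o(1))$, where $\tilde v(\lambda)=(1-e^{-\lambda})\sum_n e^{-\lambda n}v_{n+1}$. Integrating the identity $(I-L[e^{-\lambda\varphi}])U_\lambda1=1$ shows that $\psi(\lambda)\tilde v(\lambda)\to1$. This is Aaronson's asymptotic renewal equation \cite[Section 3.8]{Aar}, which we use in the form
\begin{equation}
\psi(\lambda)\,U_\lambda1\longrightarrow1.
\label{Eq:ARE}
\end{equation}

For a bounded Borel function $f$ on the compact space $[0,\infty]$, define
\begin{align*}
\Pi_\lambda f&=U_\lambda L\big((1-e^{-\lambda\varphi})f(\lambda\varphi)\big),\\
\pi_\lambda(f)&=\frac1{\psi(\lambda)}\int_Y(1-e^{-\lambda\varphi})f(\lambda\varphi)\,d\mu.
\end{align*}
Then $\pi_\lambda$ is a probability measure, and $\Pi_\lambda$ is a positive operator with $\Pi_\lambda1=1$. For $r>0$ the function $f_r(y)=(1-e^{-ry})/(1-e^{-y})$ is continuous on $[0,\infty]$, and $\pi_\lambda(f_r)=\psi(r\lambda)/\psi(\lambda)$. The functions $f_1,f_2,\dots$ span the polynomials in $e^{-y}$, which are dense in $C[0,\infty]$.

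Put $\pi^0=\delta_\infty$, $\pi^1=\delta_0$, and
\[
\pi^\theta(dy)=\frac{\theta}{\Gamma(1-\theta)}(1-e^{-y})y^{-1-\theta}\,dy,\qquad0<\theta<1.
\]
In all cases $\pi^\theta(f_r)=r^\theta$. By Karamata's Tauberian theorem, (i) holds exactly when $\psi$ is regularly varying at $0$ with index $\theta$. Therefore
\begin{equation}
\text{(i) holds}\iff\pi_\lambda\to\pi^\theta\text{ weakly as }\lambda\downarrow0.
\label{Eq:Karamata}
\end{equation}
The next two lemmas do not assume regular variation.

\begin{lemma}\label{Lem:Average}
Suppose that $\pi_\lambda\to\pi$ weakly along a sequence $\lambda\downarrow0$. If $f$ is bounded and $\pi$-almost everywhere continuous, then $\Pi_\lambda f\to\pi(f)$ along that sequence.
\end{lemma}

\begin{proof}
For an integer $j\ge1$, apply the resolvent identity
\[
U_\lambda-U_{j\lambda}=U_\lambda L[e^{-\lambda\varphi}-e^{-j\lambda\varphi}]\,U_{j\lambda}
\]
to the constant function $\psi(j\lambda)$. Note that $1\le f_j\le j$. By Eq.(\ref{Eq:ARE}), the left side is $\pi_\lambda(f_j)-1+o(1)$. By Eq.(\ref{Eq:ARE}) and positivity, the right side is $(1+o(1))\Pi_\lambda(f_j-1)$. This proves the claim for $f_j$. Since $\|\Pi_\lambda\|=1$, it follows for all continuous $f$. A general $f$ lies between two continuous functions whose $\pi$-integrals are arbitrarily close, and positivity completes the proof.
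\end{proof}

For $c,x\in(0,\infty)$ and a probability measure $\pi$ on $[0,\infty]$, let
\begin{equation}
E_\pi(c,x)=\int_{[0,x]}\frac{e^{cy}-1}{1-e^{-y}}\,\pi(dy)-\int_{(x,\infty]}\frac{\pi(dy)}{1-e^{-y}}.
\label{Eq:E}
\end{equation}
The first integrand is given the value $c$ at $y=0$. It is at least $c$ everywhere.

\begin{lemma}\label{Lem:Sign}
Suppose that $\pi_\lambda\to\pi$ along a sequence $\lambda\downarrow0$, and that $\pi(\{x\})=0$. Put $N=\lfloor x/\lambda\rfloor$. If $E_\pi(c,x)>0$, then $\gamma_N^+\le c\lambda$ for all small $\lambda$ in the sequence. If $E_\pi(c,x)<0$, then $\gamma_N^-\ge c\lambda$ for all such $\lambda$.
\end{lemma}

\begin{proof}
Consider the positive operators
\begin{gather*}
A=L[e^{-\lambda\varphi}\one_{\{\varphi\le N\}}],\qquad
B=L[e^{-\lambda\varphi}\one_{\{\varphi>N\}}],\\
D=L[(e^{c\lambda\varphi}-e^{-\lambda\varphi})\one_{\{\varphi\le N\}}],\qquad V=(I-A)^{-1}.
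\end{gather*}
For the hole $H_N$ we have $R(c\lambda)=A+D$. Also $V\le U_\lambda$ and
\begin{equation}
U_\lambda=V+VBU_\lambda.
\label{Eq:Killed}
\end{equation}
Let
\[
f_B(y)=\one_{\{y>x\}}\frac{e^{-y}}{1-e^{-y}},\qquad
f_D(y)=\one_{\{y\le x\}}\frac{e^{cy}-e^{-y}}{1-e^{-y}},
\]
with $f_D(0)=c+1$. These functions are bounded, and continuous away from $x$. By Lemma \ref{Lem:Average},
\[
U_\lambda B1=\Pi_\lambda f_B\to\pi(f_B),\qquad U_\lambda D1=\Pi_\lambda f_D\to\pi(f_D).
\]
In particular $\|VB\|=\|VB1\|_\infty\le\|U_\lambda B1\|_\infty$ stays bounded. Applying Eq.(\ref{Eq:Killed}) to $B1$ and to $D1$ now gives
\begin{align*}
\pi(f_B)&=VB1+\pi(f_B)\,VB1+o(1),\\
\pi(f_D)&=VD1+\pi(f_D)\,VB1+o(1).
\end{align*}
It follows that
\[
VD1\longrightarrow a:=\frac{\pi(f_D)}{1+\pi(f_B)}=1+\frac{E_\pi(c,x)}{1+\pi(f_B)}.
\]

If $a>1$, take $u=VD1$. Eventually $u\ge1$, so $(I-A)u=D1\le Du$. This says $R(c\lambda)u\ge u$.

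If $a<1$, take $u=VD1+(1-a)/2$. Eventually $(1-a)/2\le u\le1$. Since $A1\le1$, we get $(I-A)u\ge D1\ge Du$. This says $R(c\lambda)u\le u$.

In both cases Lemma \ref{Lem:Compare} applies.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) and of Eq.(\ref{Eq:Conjecture})]
By Eq.(\ref{Eq:Karamata}) we may use Lemma \ref{Lem:Sign} with $\lambda=1/N$, $x=1$ and $\pi=\pi^\theta$. We have
\[
E_{\pi^0}(c,1)=-1,\qquad E_{\pi^1}(c,1)=c,\qquad
E_{\pi^\theta}(c,1)=\frac{\Phi_\theta(c)-1}{\Gamma(1-\theta)}\quad(0<\theta<1).
\]
In each case this is negative for $c<c(\theta)$ and positive for $c>c(\theta)$, which proves (ii).

Let $0<\theta<1$. The monotone density theorem gives $t(N)\sim(1-\theta)w_N/N$. Karamata's theorem gives $\psi(1/N)\sim\Gamma(1-\theta)t(N)$ and, with Eq.(\ref{Eq:ARE}),
\[
v_N\sim\frac1{\Gamma(1+\theta)\psi(1/N)}\sim\frac1{\Gamma(1+\theta)\Gamma(1-\theta)\,q}.
\]
Applying $v^{\leftarrow}$, which is regularly varying with index $1/\theta$, expresses $N$ in terms of $q$. Substituting in (ii) gives Eq.(\ref{Eq:Conjecture}).
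\end{proof}

\subsection{Recovering the wandering rate}

Clearly (ii) implies (iii). The remaining implication is of Mercerian type \cite[Chapter 5]{BGT}. Its last step is a case of the Choquet--Deny theorem, which we prove directly.

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Put $\kappa=c(\theta)$, and let $\pi$ be a weak limit point of $\pi_\lambda$ as $\lambda\downarrow0$. By compactness and Eq.(\ref{Eq:Karamata}), it is enough to show that $\pi=\pi^\theta$.

Let $x\in(0,\infty)$ not be an atom of $\pi$. By (iii), one of $\gamma^\pm_{\lfloor x/\lambda\rfloor}/\lambda$ tends to $\kappa/x$. Lemma \ref{Lem:Sign} therefore gives
\[
E_\pi(c,x)\le0\ \text{ for }c<\kappa/x,\qquad E_\pi(c,x)\ge0\ \text{ for }c>\kappa/x.
\]
If $\kappa=\infty$, letting $c\to\infty$ gives $\pi([0,x])=0$ for all such $x$, so $\pi=\delta_\infty$. If $\kappa=0$, letting $c\to0$ gives $\pi((x,\infty])=0$, so $\pi=\delta_0$.

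Now let $0<\kappa<\infty$. Continuity in $c$ gives $E_\pi(\kappa/x,x)=0$. The function
\[
\tau(x)=\int_{(x,\infty]}\frac{\pi(dy)}{1-e^{-y}}
\]
is right-continuous and non-increasing. It is integrable on $(0,1)$, because $\min(y,1)/(1-e^{-y})$ is bounded. Fubini's theorem turns Eq.(\ref{Eq:E}) into
\[
E_\pi(c,x)=c\,\pi(\{0\})+c\int_0^xe^{cy}\tau(y)\,dy-e^{cx}\tau(x).
\]
Hence, with $k(r)=\kappa e^{\kappa(r-1)}$,
\begin{equation}
\tau(x)=\frac{\kappa e^{-\kappa}\pi(\{0\})}{x}+\int_0^1k(r)\tau(rx)\,dr.
\label{Eq:Mercer}
\end{equation}
By right-continuity this holds for every $x>0$. Integrability of $\tau$ at zero forces $\pi(\{0\})=0$.

The same calculation for $\pi^\theta$ at $x=1$ shows that $\int_0^1k(r)r^{-\theta}dr=1$. Thus $\omega(z)=k(e^{-z})e^{-(1-\theta)z}$ is a probability density on $(0,\infty)$. For $\chi(\xi)=e^{\theta\xi}\tau(e^\xi)$, Eq.(\ref{Eq:Mercer}) reads $\chi=\chi*\omega$ on $\mathbb R$.

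Let $\bar\omega(z)=\int_z^\infty\omega$ for $z>0$, and $\bar\omega(z)=0$ otherwise. Both $\omega$ and $\bar\omega$ lie between positive multiples of $e^{-(1-\theta)z}$ on $(0,\infty)$. So $W=\chi*\bar\omega$ is finite and lies between positive multiples of $\chi$. For $\xi<\xi'$, Fubini's theorem gives
\[
W(\xi')-W(\xi)=\int_\xi^{\xi'}(\chi-\chi*\omega)=0.
\]
Therefore $W$ is constant and $\chi$ is bounded.

Choose $a>0$ such that $\omega_1=\omega-a\bar\omega\ge0$. Then $\chi=aW+\chi*\omega_1$ and $\int\omega_1<1$. Iterating this equation shows that $\chi$ is constant. Hence $\tau$ is a multiple of $x^{-\theta}$. Since $\pi$ is a probability measure with no atom at $0$, we conclude that $\pi=\pi^\theta$.
\end{proof}

\subsection{Uniform sets}

A set $Y'$ of finite positive measure is \emph{uniform} if, for some probability density $f$, the averages $v_n^{-1}\sum_{k<n}\widehat T^kf$ tend to $1$ in $L^\infty(Y')$. Every subset of positive measure of a Darling--Kac set is uniform. A regularly varying wandering rate of a uniform set still determines the return sequence \cite[Section 3.8]{Aar}. It does not determine the escape rate.

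\begin{proposition}\label{Prop:Uniform}
In the setting of Theorem \ref{Thm:Main}, assume (i) and let $\mu$ be non-atomic. For each $\delta\in(0,1)$ there is a uniform set $Y'\subset Y$ with $\mu(Y\setminus Y')<\delta$ and $w_N(Y')\sim w_N(Y)$, such that the escape rate through $H_N'=X\setminus\bigcup_{k<N}T^{-k}Y'$ is infinite for every $N$.
\end{proposition}

\begin{proof}
We use the usual Rokhlin tower construction. For each $N$ choose an integer $M=M_N$ with $2N/M<\delta2^{-N}$, and a subset of $Y$ with measure in $(0,1/M)$. Let $C_N$ be the set of points of $Y$ whose $F$-entrance time to this subset lies in $\{0,M,2M,\dots\}$. The level sets of an entrance time have non-increasing measures, so $\mu(C_N)\le2/M$. Almost every $F$-orbit meets $C_N$ in fewer than $M$ steps. Put
\[
Y'=Y\setminus\bigcup_{N\ge1}\bigcup_{j=0}^{N-1}F^{-j}C_N .
\]
Then $\mu(Y\setminus Y')<\delta$.

For almost every $y\in Y$ there is $0\le i<M$ with $F^{i+N-1}y\in C_N$. None of $F^iy,\dots,F^{i+N-1}y$ lies in $Y'$, so $F^iy\in H'_N$. Thus one of the first $M$ visits of an orbit to $Y$ lies in $H_N'$. But an orbit that avoids $H_N'$ at times $0,\dots,NM-1$ visits $Y$ at least $M$ times in that period. Hence $Pr(NM)=0$.

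Finally, let $\eta'$ and $\varphi'$ be the entrance and return times of $Y'$. Telescoping over the visits to $Y'$ gives
\[
\sum_{n\ge0}e^{-\lambda n}\big(\one_{Y'}(1-e^{-\lambda\varphi'})\big)\circ T^n=e^{-\lambda\eta'}.
\]
Integrating over $Y$ yields $\int_{Y'}(1-e^{-\lambda\varphi'})U_\lambda1\,d\mu\to1$. By Eq.(\ref{Eq:ARE}), $\int_{Y'}(1-e^{-\lambda\varphi'})\,d\mu\sim\psi(\lambda)$. Karamata's theorem then gives $w_N(Y')\sim w_N(Y)$.
\end{proof}

\subsection{An error term under a spectral condition}
\label{Sec:Gap}

For $\theta=0$ and $\theta=1$, Theorem \ref{Thm:Main} gives only the limits $\infty$ and $0$. We now obtain precise asymptotics for arbitrary return time tails, with $\mu(X)$ finite or infinite, under the following condition.

\begin{enumerate}
\item[(G)] There are a real Banach space $\mathcal B$, containing the constants and continuously embedded in $L^\infty(Y)$, and a countable partition $\mathcal Z$ of $Y$, with the following properties. The return time is constant on each $Z\in\mathcal Z$. We have $\|L[\one_Z]\|_{\mathcal B}\le C\mu(Z)$, with $C$ independent of $Z$. The operator $I-L$ is invertible on $\{f\in\mathcal B:\int f\,d\mu=0\}$.
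\end{enumerate}

This is a standard type of hypothesis in operator renewal theory; see \cite[Section 11]{MT}. Provided $\varphi$ is constant on the branches of $F$, it holds in two well-known cases. The first is that $F$ is Gibbs--Markov, with $\mathcal B$ a space of piecewise H\"older functions \cite{AD}. The second is that $F$ is an AFU map, with $\mathcal B$ the functions of bounded variation \cite{Z98}. Here AFU means a uniformly expanding piecewise monotone map with $F''/(F')^2$ bounded and finitely many branch images.

For an admissible hole with $0<q<1$, put
\begin{equation}
G(s)=\int_{Y\setminus K}(e^{s\varphi}-1)\,d\mu,
\end{equation}
and let $\sigma(H)>0$ be the unique solution of $G(\sigma)=q$. Equivalently, $e^\sigma$ is the positive zero of $1-\int_{Y\setminus K}z^\varphi d\mu$. For $\alpha$-Farey maps this polynomial is the zeta function of \cite{KM}, and $\gamma=\sigma$. In general it ignores all dependence between excursions. A perturbation argument in the spirit of \cite{KL} bounds the resulting error.

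\begin{theorem}\label{Thm:Gap}
Assume (G). There are $q_0,C_0>0$ such that, for every admissible hole for which $K$ is a union of elements of $\mathcal Z$ and $0<q\le q_0$, the escape rate exists and
\[
\left|\frac{\gamma(H)}{\sigma(H)}-1\right|\le C_0\,q.
\]
\end{theorem}

\begin{proof}
All implied constants are independent of $H$. Define $s_1$ by $G(s_1)=2q$, and let $\Delta_s=R(s)-L$ for $0\le s\le s_1$. Summing over $\mathcal Z$ gives
\[
\|\Delta_s\|_{\mathcal B}\le C(G(s)+q)\le3Cq.
\]
The operator $Qf=(I-L)^{-1}(f-\int f\,d\mu)$ is bounded on $\mathcal B$. For small $q$, the function $u_s=(I-Q\Delta_s)^{-1}1$ is thus well defined and continuous in $s$, and $\|u_s-1\|_{\mathcal B}=O(q)$. In particular we may assume $1/2\le u_s\le2$. Applying $I-L$ to $u_s=1+Q\Delta_su_s$ shows that $R(s)u_s-u_s$ is the constant
\[
\int_Y\Delta_su_s\,d\mu=G(s)-q+O(q^2).
\]
For small $q$ this is negative at $s=0$ and positive at $s=s_1$, so it vanishes at some $s$ in between. By Lemma \ref{Lem:Compare}, this $s$ equals $\gamma(H)$. Hence $G(\gamma)/G(\sigma)=1+O(q)$. Since $G(s)/s$ is increasing, $|\gamma/\sigma-1|\le|G(\gamma)/G(\sigma)-1|$.
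\end{proof}

For the hole $H_N$, put $\rho_N=Nt(N)/w_N$. On $\{\varphi\le N\}$ we have $s\varphi\le e^{s\varphi}-1\le\varphi(e^{sN}-1)/N$, and $\int_{\{\varphi\le N\}}\varphi\,d\mu=(1-\rho_N)w_N$. Therefore
\begin{equation}
-\ln(1-\rho_N)\le N\sigma(H_N)\le\frac{\rho_N}{1-\rho_N}.
\label{Eq:Bounds}
\end{equation}
Suppose that $\varphi$ is unbounded and $w_N$ is slowly varying. This covers the finite and the barely infinite measure cases. Then $Nt(N)/2\le w_N-w_{\lfloor N/2\rfloor}=o(w_N)$, so $\rho_N\to0$. Since $t(N)\le\rho_N$, under (G) we obtain
\begin{equation}
\gamma(H_N)=\frac{t(N)}{w_N}\,\big(1+O(\rho_N)\big).
\end{equation}

In \cite{BT} the escape rate is stated to equal the escape rate of the induced map divided by the mean return time on the induced survivor set. For an $\alpha$-Farey map with $t(N)\sim N^{-\theta}$ and $0<\theta<1$, this quotient is asymptotic to $t(N)/\int_{\{\varphi\le N\}}\varphi\,d\mu\sim(1-\theta)/(\theta N)$. That is the value obtained by keeping only the first term of the series in Eq.(\ref{Eq:Phi}), and it is strictly larger than $c(\theta)/N$. So in this range the quotient has the correct order, but it is not equal, or asymptotic, to the escape rate.

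\subsection{Farey map}

Let $T(x)=x/(1-x)$ on $[0,1/2]$ and $T(x)=(1-x)/x$ on $Y=(1/2,1]$, with $d\mu=dx/(x\ln2)$. The branch $T|_Y$ conjugates $F$ to the Gauss map, so (G) holds. Here $H_N=[0,1/(N+1)]$ and $t(k)=\log_2\frac{k+2}{k+1}$. Define
\[
J(z)=\int_0^z\frac{e^y-1}{y}\,dy,\qquad\Theta(z)=\frac{e^z}{z}-J(z).
\]
The derivative of $\Theta$ with respect to $1/z$ is $e^z-z\ge1$. So for large $\Lambda$ the equation $\Theta(z)=\Lambda$ has a unique positive solution $z(\Lambda)$.

\begin{proposition}
For the Farey map, with $\Lambda=\ln(1/\eps)$, we have
\[
\gamma^\pm([0,\eps])=\eps\,z(\Lambda)\,(1+O(\eps))\quad\text{as }\eps\to0.
\]
This determines the expansion to all orders in $1/\Lambda$. It begins
\begin{equation}
\frac{\eps}{\gamma^\pm([0,\eps])}=\Lambda-1+\frac1{2\Lambda}+\frac7{12\Lambda^2}+O(\Lambda^{-3}).
\label{Eq:Farey}
\end{equation}
\end{proposition}

\begin{proof}
The interval $[0,\eps]$ lies between two consecutive holes $H_N$, each with $N=1/\eps+O(1)$ and $q=O(\eps)$. By Theorem \ref{Thm:Gap} it is enough to estimate $z_N=N\sigma(H_N)$ for such $N$. Eq.(\ref{Eq:Bounds}) gives $z_N\to0$. Summation by parts turns $G(\sigma)=t(N)$ into
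\[
(e^\sigma-1)\sum_{k=0}^{N-1}e^{\sigma k}t(k)=e^{\sigma N}t(N).
\]
Comparison with an integral gives
\begin{align*}
\ln2\sum_{k=0}^{N-1}e^{\sigma k}t(k)&=\ln(N+1)+\sum_{k=1}^{N-1}(e^{\sigma k}-1)\big(k^{-1}+O(k^{-2})\big)\\
&=\ln N+J(z_N)+O(N^{-1}\ln N).
\end{align*}
Thus $z_N(\Lambda+J(z_N))=e^{z_N}(1+O(\eps))$, that is, $\Theta(z_N)=\Lambda+O(\eps/z_N)$. The bound on the derivative of $\Theta$ gives $1/z_N-1/z(\Lambda)=O(\eps/z_N)$, which is the first claim. Inverting $\Theta(z)=1/z+1-z/2-z^2/12+O(z^3)$ gives Eq.(\ref{Eq:Farey}).
\end{proof}

\subsection{Parameter dependence for non-Markov maps}

Let $T:[0,1]\to[0,1]$ be conservative and ergodic for Lebesgue measure, with finitely many monotone branches, each $C^2$ up to its endpoints. Suppose that $|T'|>1$ on each closed branch interval, except at fixed points $x_1,\dots,x_d$ where $T'=1$. Each $x_i$ is an endpoint of its own branch interval $Z_i$, so a two-sided fixed point counts twice. We assume that $T'$ is monotone on $Z_i$ and that, as $r=|x-x_i|\to0$ in $Z_i$,
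\[
|Tx-x_i|=r+\alpha_ir^{1+p_i}(1+o(1)),\qquad\alpha_i>0,\quad p_i\ge1.
\]
No Markov partition is required.

These are basic AFN maps in the sense of Zweim\"uller \cite{Z98,Z00}, from whom we take the following facts about $Y=[0,1]\setminus\bigcup_i(Z_i\cap T^{-1}Z_i)$. The infinite invariant measure has a density $h$ that is bounded away from zero and has bounded variation on $Y$. The first return map is AFU for the partition by itineraries up to the first return, so (G) holds. The interval $Z_i\cap H_n$ has length asymptotic to $(p_i\alpha_in)^{-1/p_i}$.

Let $I_i(\eps)\subset Z_i$ be the interval of length $\eps$ at $x_i$, and put
\[
b_i=\lim_{\eps\to0}\eps^{-1}\mu\big(Y\cap T^{-1}I_i(\eps)\big).
\]
This is a finite sum of one-sided limits of $h/|T'|$ at preimages of $x_i$. The sum is non-empty by conservativity, so $b_i>0$.

\begin{theorem}\label{Thm:AFN}
Let $H=\bigcup_iI_i(\eps_i)$ and $p=\max_ip_i$, and fix $\ell_i>0$. As $\eps\to0$ the following hold.
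\begin{enumerate}
\item[(a)] If $p>1$ and $\eps_i=\ell_i\eps$, then $\gamma^\pm(H)\sim C\eps^p$, where $C$ is the positive solution of
\[
\sum_{i:\,p_i=p}b_i\ell_i\,\Phi_{1/p}\Big(\frac{C}{p\alpha_i\ell_i^p}\Big)=\sum_{i=1}^db_i\ell_i.
\]
\item[(b)] If $p=1$ and $\eps_i=\ell_i\eps$, then
\[
\gamma^\pm(H)\sim\frac{\sum_ib_i\ell_i}{\sum_ib_i/\alpha_i}\cdot\frac{\eps}{\ln(1/\eps)}.
\]
\item[(c)] If $d=2$, $p_1=p_2=p>1$, $\eps_1=\eps$ and $\eps_2=\eps^\beta$ with $0<\beta<1$, then
\[
\gamma^\pm(H)\sim(1-\beta)\,p\alpha_1\,\eps^p\ln(1/\eps).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The hole lies between two holes of the form $\bigcup_i(Z_i\cap H_{N_i})$, both with $N_i\sim\eps_i^{-p_i}/(p_i\alpha_i)$. Theorem \ref{Thm:Gap} applies to these, so it is enough to find their $\sigma$.

Let $Y_i=Y\cap T^{-1}(Z_i\setminus Y)$ and $t_i(x)=\mu(Y_i\cap\{\varphi>x\})$. Then $t_i(x)\sim b_i(p_i\alpha_ix)^{-1/p_i}$ and $q=\sum_it_i(N_i)\sim\sum_ib_i\eps_i$. For small $s$,
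\[
G(s)=O(s)+\sum_iG_i(s),\qquad G_i(s)=s\int_0^{N_i}e^{sx}\big(t_i(x)-t_i(N_i)\big)\,dx,
\]
where the term $O(s)$ comes from $\{\varphi=1\}$. If $p_i>1$ and $sN_i\to c\in[0,\infty)$, dominated convergence gives
\begin{equation}
\frac{G_i(s)}{t_i(N_i)}\to c\int_0^1e^{cy}(y^{-1/p_i}-1)\,dy=\Phi_{1/p_i}(c).
\label{Eq:Gi}
\end{equation}
If $p_i=1$ and $sN_i\to0$, then
\begin{equation}
G_i(s)\sim s\,(b_i/\alpha_i)\ln(1/\eps_i).
\label{Eq:Gi1}
\end{equation}
In each case below, $s=o(q)$, and $G(s)/q$ has a limit that is less than $1$ when $C'$ is below the claimed constant and greater than $1$ when $C'$ is above it. Since $G$ is increasing, this proves the theorem.

For (a), take $s=C'\eps^p$. If $p_i=p$, then $sN_i\to C'/(p\alpha_i\ell_i^p)$ and Eq.(\ref{Eq:Gi}) applies. If $p_i<p$, then $sN_i\to0$, and $G_i(s)=o(\eps)$ by Eq.(\ref{Eq:Gi}) or Eq.(\ref{Eq:Gi1}).

For (b), take $s=C'\eps/\ln(1/\eps)$. Eq.(\ref{Eq:Gi1}) gives $G(s)\sim C'\eps\sum_ib_i/\alpha_i$.

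For (c), take $s=C'\eps^p\ln(1/\eps)$ and put $a=C'/(p\alpha_1)$. Here $q\sim b_2\eps^\beta$ and $sN_2\to0$, so $G_2(s)=o(q)$. For every $r\in(0,1)$,
\[
(e^{srN_1}-1)\big(t_1(rN_1)-t_1(N_1)\big)\le G_1(s)\le se^{sN_1}\int_0^{N_1}t_1(x)\,dx.
\]
Since $sN_1\sim a\ln(1/\eps)$ and $r$ is arbitrary, $G_1(s)=\eps^{1-a+o(1)}$. So $G(s)/q$ tends to $0$ if $a<1-\beta$ and to $\infty$ if $a>1-\beta$.
\end{proof}

For a single indifferent fixed point at the origin, with $Tx-x\sim\alpha x^{1+p}$, the theorem gives
\begin{equation}
\gamma^\pm([0,\eps])\sim
\begin{cases}
p\,\alpha\,c(1/p)\,\eps^p,&p>1,\\
\alpha\,\eps/\ln(1/\eps),&p=1.
\end{cases}
\end{equation}
The leading term depends only on $\alpha$ and $p$, and not on the rest of the map.

\section{Conclusion}
\label{Sec:Conclusion}

For a Darling--Kac set, regular variation of the wandering rate is equivalent to convergence of $N\gamma_N^\pm$. The limit is the constant that Knight and Munday found for independent excursions, whatever dependence the system has. Their conjecture therefore holds in this class, and the index of the wandering rate can be read off from escape rates. The choice of set and of hole matters: the relation fails for uniform sets, and Theorem \ref{Thm:AFN}(c) shows that holes shrinking at different speeds can change the exponent relative to the total length and introduce a logarithm.

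Two points remain open under the Darling--Kac condition alone. We have not shown that $\gamma_N^-=\gamma_N^+$ for fixed $N$, and at $\theta\in\{0,1\}$ we have identified only the limit of $N\gamma_N^\pm$. Under condition (G), Theorem \ref{Thm:Gap} settles both for all large $N$.

\end{document}
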